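# Sharp $L^p$ bounds for wave operators with critical electromagnetic potentials in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponents $1<p<\infty$ for which the wave operators of a scaling critical electromagnetic Hamiltonian with smooth angular coefficients are bounded on $L^p(\mathbb R^d)$, for every $d\ge2$. No condition of symmetry, smallness or flux is imposed. In the plane we allow integrable magnetic coefficients and electric coefficients that are measures. In dimension three we allow bounded electric coefficients. We also show that the weak type $(1,1)$, Hardy space and BMO estimates fail unless the magnetic potential is a pure gauge. This extends the planar theorem of D'Ancona, Gao and Zhang and answers their endpoint question.

## 1. Introduction

Let $d\ge2$, write $x=ry$ with $y\in S^{d-1}$, and put $\kappa=(d-2)/2$. We consider the Friedrichs realization of
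$$H=\Big(-i\nabla+\frac{A(y)}r\Big)^2+\frac{a(y)}{r^2},$$
where $a$ is real and $A$ is a real vector field tangent to the sphere, identified with a 1-form. We always assume
$$B+\kappa^2\ge0,\qquad B=(-i\nabla_{S^{d-1}}+A)^2+a,$$
which is the condition for $H\ge0$. Let $\nu_*$ be the lowest eigenvalue of $N_{A,a}=(B+\kappa^2)^{1/2}$, and set
$$p^*=\frac d{\kappa-\nu_*}\ \text{ if }\nu_*<\kappa,\qquad p^*=\infty\ \text{ otherwise}.$$
Thus $p^*=\infty$ if $d=2$ or $a\ge0$. When $d=2$ we write $A=b(\theta)e_\theta$, with flux $\alpha=\frac1{2\pi}\int_0^{2\pi}b$. The wave operators are
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{it\Delta}.$$
We write $L^p_\beta=L^p(|x|^\beta dx)$. Boundedness on a space means that the estimate holds on its intersection with $L^2$.

### Previous results

- D'Ancona, Gao and Zhang [DGZ, Theorem 1.1] proved that $W_\pm$ and $W_\pm^*$ are bounded on $L^p$, $1<p<\infty$, when $d=2$, $a\in W^{3,\infty}$, $b\in C^1$ and $\alpha\notin\frac12\mathbb Z$. They also found the sharp power weights for the Aharonov–Bohm model ($b=\alpha$, $a=0$). Their Remark 5.5 leaves open the excluded fluxes, Lipschitz coefficients, and weights for general coefficients. Their Remark 6.5 asks about weak type $(1,1)$, Hardy space and BMO bounds for the Aharonov–Bohm model.
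- Miao, Su and Zheng [MSZ] treated stationary wave operators in all dimensions when $A=0$ and $a$ is constant.
- Fanelli, Su, Wang, Zhang and Zheng [FSWZZ] constructed $L^p$ bounded intertwiners between the planar Hamiltonians with Lipschitz coefficients $(A,0)$ and $(A,a)$, under a symmetry condition at half flux. For $d\ge3$ they recover constant $a$ and conjecture a result for zonal $a$. Their intertwiners differ from the wave operators.

Jia and Zhang [JZ1, JZ2] study Strichartz and dispersive estimates in higher dimensions through the kernel of the propagator. I know of no earlier $L^p$ bound, $p\neq2$, for $W_\pm$ in dimension $d\ge3$ with nonconstant $a$ or a nonzero magnetic field.

### New results

**Theorem 1 (all dimensions).** Let $d\ge2$ and let $A,a$ be smooth. Then $W_\pm$ exist and are unitary. For $1<p<\infty$:

1. $W_\pm$ is bounded on $L^p(\mathbb R^d)$ if and only if $p<p^*$, and $W_\pm^*$ is bounded if and only if $p'<p^*$.
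2. $W_\pm$ is bounded on $L^p_\beta$ if $\kappa-\nu_*<\frac{d+\beta}p<d$, and $W^*_\pm$ is bounded on $L^p_\beta$ if $0<\frac{d+\beta}p<d-\kappa+\nu_*$.

For the Aharonov–Bohm model with $\alpha\ne0$, the ranges in part 2 are the sharp ones of [DGZ]. The bounds hold on every metric cone; see Theorem 6.

**Theorem 2 (rough coefficients).** Existence, unitarity and part 1 of Theorem 1 remain true in the following cases.

1. $d=2$, $b\in L^1(\mathbb T)$ has arbitrary flux, and $a$ is a real distribution with bounded Fourier coefficients, for example an $L^1$ function or a finite measure.
2. $d\ge3$, $A$ is smooth, $a\in L^\infty$, and $|\frac1p-\frac12|<\frac1{d-1}$. For $d=3$ this is no restriction on $p$.

Case 1 contains [DGZ, Theorem 1.1]. Below, $H^1_{\rm at}$ denotes the Hardy space of $\mathbb R^d$.

**Theorem 3 (endpoints).** Let $A,a$ be smooth. Suppose that one of $W_\pm,W_\pm^*$ is bounded $L^1\to L^{1,\infty}$, or $H^1_{\rm at}\to L^1$, or $L^\infty\to\mathrm{BMO}$. Then $A$ is a pure gauge: $\alpha\in\mathbb Z$ if $d=2$, and $\mathrm dA=0$ if $d\ge3$. The Aharonov–Bohm wave operators are of weak type $(1,1)$ if and only if $\alpha\in\mathbb Z$.

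Since $m(H)=W_+m(-\Delta)W_+^*$, Theorem 1 gives
$$\|m(H)\|_{L^q\to L^p}\le C\|m(-\Delta)\|_{L^q\to L^p},\qquad p,q'\in(1,p^*),$$
for all bounded Borel functions $m$, with $C$ independent of $m$. The free dispersive, uniform resolvent and Bochner–Riesz estimates therefore transfer to $H$ in this range.

### Method

As in [R, DGZ], we use the Mellin transform in $r$. The arguments of [FSWZZ, DGZ] pair perturbed angular eigenfunctions with unperturbed ones, and eigenvalue clusters obstruct this pairing. We use no pairing. We treat the Mellin symbol as an operator on the sphere and show that it is pseudodifferential of order zero, uniformly in the Mellin variable.

## 2. Reduction to an operator-valued multiplier

Complex conjugation turns $W_-$ for $(A,a)$ into $W_+$ for $(-A,a)$. We therefore treat only $W_+$.

Let $Y$ be a closed Riemannian manifold of dimension $d-1$. Give $X=(0,\infty)\times Y$ the measure $r^{d-1}dr\,dy$, and let $L^p_\beta(X)$ carry the extra weight $r^\beta$. An *angular operator* is a nonnegative selfadjoint operator $N$ on $L^2(Y)$ with compact resolvent. Its lowest eigenvalue is denoted $\underline N$. Define $H_N$ by closing the form
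$$\int_0^\infty\Big(\|\partial_rf\|_2^2+\frac{\|Nf\|_2^2-\kappa^2\|f\|_2^2}{r^2}\Big)r^{d-1}dr,\qquad f\in C_c^\infty(0,\infty)\otimes\operatorname{Dom}N.$$
For $N=N_{A,a}$ this is $H$, and for $N=N_{0,0}$ it is $-\Delta$.

Let $\mathcal H_\nu h(r)=\int_0^\infty J_\nu(rs)h(s)s\,ds$ be the Hankel transform, a unitary involution of $L^2(r\,dr)$. After conjugation by $r^\kappa$, the operator $H_N$ is the direct sum of the Friedrichs Bessel operators $h_\nu=\mathcal H_\nu r^2\mathcal H_\nu$ over the eigenvalues $\nu$ of $N$. We use three known scalar facts, valid for $\nu,\mu\ge0$.

**(F1)** As $t\to+\infty$, $e^{ith_\nu}e^{-ith_\mu}$ converges strongly to $e^{i\pi(\nu-\mu)/2}\mathcal H_\nu\mathcal H_\mu$ [DR; DGZ, proof of Proposition 2.1].

**(F2)** Let $-\nu<c<\mu+2$. The substitution $h\mapsto e^{cu}h(e^u)$ turns this limit, acting on $C_c^\infty(0,\infty)$, into the Fourier multiplier on $\mathbb R$ with symbol
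$$m_c(\tau;\nu,\mu)=\frac{U(\tau,\nu)}{U(\tau,\mu)},\qquad U(\tau,\lambda)=e^{i\pi\lambda/2}\frac{\Gamma(\zeta_+)}{\Gamma(\zeta_-)}.$$
Here $\zeta_+=\frac12(\lambda+c-i\tau)$ and $\zeta_-=\frac12(\lambda+2-c+i\tau)$ [DGZ, Proposition 3.1].

**(F3)** For such $c$, this multiplier is bounded on $L^p(\mathbb R)$, $1<p<\infty$. This is the weighted Hankel transplantation theorem [Stk, Corollary 1.4].

Let $N_0,N_1$ be angular operators with orthonormal eigenbases $N_0e_k=\mu_ke_k$ and $N_1\phi_j=\nu_j\phi_j$. Let $\mathcal K_i$ act as $r^{-\kappa}\mathcal H_\nu r^\kappa$ on the $\nu$-eigenspace of $N_i$. After conjugation by $r^\kappa$,
$$e^{itH_{N_1}}e^{-itH_{N_0}}(he_k)=\sum_j\langle e_k,\phi_j\rangle\big(e^{ith_{\nu_j}}e^{-ith_{\mu_k}}h\big)\phi_j .$$
The tails of this orthogonal series are small uniformly in $t$. So, as in [DGZ, Proposition 2.3], (F1) shows that the wave operator exists and equals
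$$W(N_1,N_0)=\mathcal K_1e^{i\pi N_1/2}e^{-i\pi N_0/2}\mathcal K_0.\tag{1}$$
It is unitary, its adjoint is $W(N_0,N_1)$, and the chain rule $W(N_2,N_0)=W(N_2,N_1)W(N_1,N_0)$ holds.

Fix $1<p<\infty$ and $\beta\in\mathbb R$, and put
$$c=\frac{d+\beta}p-\kappa,\qquad\Lambda=|c|+4,\qquad\mathcal Uf(u,y)=e^{(c+\kappa)u}f(e^u,y).$$
Then $\mathcal U:L^p_\beta(X)\to L^p(\mathbb R\times Y)$ is an isometric isomorphism. We write $D=-i\partial_u$.

**Lemma 4.** Suppose that
$$-\underline{N_1}<c<2+\underline{N_0},\tag{2}$$
and that each eigenbasis spans a dense subspace of $L^q(Y)$, where $q=\max(p,p')$. Then $W=W(N_1,N_0)$ is bounded on $L^p_\beta$ under either of the following conditions.

(a) $W(\widetilde N_1,\widetilde N_0)$ is bounded on $L^p_\beta$, where $\widetilde N_i=\max(N_i,\Lambda)$.

(b) Some bounded operator $\mathcal T$ on $L^p(\mathbb R\times Y)$ satisfies, for all $j,k$ and $h\in C_c^\infty(\mathbb R)$,
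$$\langle\mathcal T(h\otimes e_k),\phi_j\rangle_Y=\langle e_k,\phi_j\rangle\,m_c(D;\nu_j,\mu_k)h.\tag{3}$$

*Proof.* (a) The operators $W(N_1,\widetilde N_1)$ and $W(\widetilde N_0,N_0)$ differ from the identity in finitely many angular modes. The projections onto these modes are bounded on $L^p(Y)$. The radial symbols there are $m_c(\tau;\nu_j,\Lambda)$ and $m_c(\tau;\Lambda,\mu_k)$, to which (F3) applies by (2). Now use the chain rule.

(b) By (1) and (F2), $\mathcal UW\mathcal U^{-1}$ also satisfies (3). For almost every $u$, the function $(\mathcal T-\mathcal UW\mathcal U^{-1})(h\otimes e_k)(u,\cdot)$ lies in $L^{q'}(Y)$ and annihilates every $\phi_j$. Hence it vanishes. The functions $\mathcal U^{-1}(h\otimes e_k)$ span a dense subspace of $L^2\cap L^p_\beta$ for the sum of the norms, and the bound follows. ∎

Let $S^m$ be the Fréchet space of smooth functions on $[\Lambda,\infty)$ with $|F^{(k)}(\lambda)|\le C_k\lambda^{m-k}$ for all $k\ge0$. Put
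$$T=1+|\tau|,\qquad L_\tau(\lambda)=\log U(\tau,\lambda)-\log U(\tau,\Lambda),\qquad G_\tau=T\partial_\tau L_\tau .$$
Here $\log U=i\pi\lambda/2+\log\Gamma(\zeta_+)-\log\Gamma(\zeta_-)$, with the usual branch of $\log\Gamma$ in the right half plane.

**Lemma 5.** For $\lambda\ge\Lambda$, $\tau\in\mathbb R$ and $k\ge1$,
$$|\partial_\lambda^kL_\tau|\lesssim(\lambda+T)^{1-k},\qquad e^{\operatorname{Re}L_\tau}\simeq\Big(\frac{\lambda+T}T\Big)^{c-1},$$
$$|\partial_\lambda^k\operatorname{Re}L_\tau|+|\partial_\lambda^k\partial_\tau L_\tau|+|\partial_\lambda^k\partial^2_\tau L_\tau|\lesssim(\lambda+T)^{-k}.$$
In particular $L_\tau$, $G_\tau$ and $\partial_\tau^2L_\tau$ are bounded in $S^1$, uniformly in $\tau$.

*Proof.* We have $\operatorname{Re}\zeta_\pm\ge2$ and $|\zeta_\pm|\simeq\lambda+T$. In this half plane, $\psi=\Gamma'/\Gamma$ satisfies $\psi(\zeta)=\log\zeta+O(|\zeta|^{-1})$ and $\psi^{(k)}(\zeta)=O(|\zeta|^{-k})$ for $k\geq1$. Since $\zeta_+-\overline{\zeta_-}=c-1$,
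$$\partial_\lambda\log U=\frac{i\pi}2+\frac{\psi(\zeta_+)-\psi(\zeta_-)}2,\qquad\partial_\tau\log U=-\frac i2\big(\psi(\zeta_+)+\psi(\zeta_-)\big),$$
$$\operatorname{Re}\log U=\int_0^{c-1}\operatorname{Re}\psi(\overline{\zeta_-}+s)\,ds .$$
The first expression is bounded, and the third equals $(c-1)\log(\lambda+T)+O(1)$. Differentiating the three identities gives the remaining estimates. The last assertion follows because the three functions vanish at $\lambda=\Lambda$. ∎

## 3. Smooth coefficients

**Theorem 6.** Let $N_0,N_1$ be nonnegative selfadjoint classical pseudodifferential operators of order one on $Y$, both with principal symbol $|\eta|$. If $1<p<\infty$ and (2) holds, then $W(N_1,N_0)$ is bounded on $L^p_\beta(X)$.

The operator $\max(N_i,\Lambda)-N_i$ is smoothing. By Lemma 4(a) we may therefore assume $N_i\ge\Lambda$.

Let $\Psi^m$ be the Fréchet space of pseudodifferential operators of order $m$ and type $(1,0)$ on $Y$. We use the following functional calculus theorem [Str; T, Chapter XII]: if $F\in S^m$, then $F(N_i)\in\Psi^m$, with symbol $F(|\eta|)$ for large $\eta$, modulo symbols of order $m-1$. By the closed graph theorem, the maps
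$$F\mapsto F(N_i)\in\Psi^m,\qquad F\mapsto F(N_1)-F(N_0)\in\Psi^{m-1}$$
are continuous on $S^m$. Define
$$\delta_FP=F(N_1)P-PF(N_0)=\big(F(N_1)-F(N_0)\big)P+[F(N_0),P].$$
The second expression shows that
$$(F,P)\mapsto\delta_FP\ \text{ maps bounded subsets of }S^1\times\Psi^m\text{ to bounded subsets of }\Psi^m.\tag{4}$$

The next lemma is a form of Egorov's theorem. We follow the standard construction [T, Chapter VIII] and check that it is uniform for nonhomogeneous symbols.

**Lemma 7.** Let $\Phi$ range over a bounded set of real functions in $S^1$. Then $e^{i\Phi(N_1)}e^{-i\Phi(N_0)}$ ranges over a bounded subset of $\Psi^0$. Its principal symbol is
$$\exp\Big(i\int_0^1\rho\circ\chi_t\,dt\Big),$$
where $\rho$ is a principal symbol of $\Phi(N_1)-\Phi(N_0)\in\Psi^0$, and $\chi_t$ is the Hamilton flow of a real principal symbol $q$ of $\Phi(N_0)$.

*Proof.* All bounds below are uniform in $\Phi$ and $t\in[0,1]$. Put $Q_i=\Phi(N_i)$ and fix a quantization $\operatorname{Op}$. We can choose $q$ bounded in $S^1(T^*Y)$ and $\rho$ bounded in $S^0(T^*Y)$.

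The Hamilton field $H_q$ has base components of order $0$ and fibre components of order $1$. By Gronwall's inequality, its flow changes $\langle\eta\rangle$ by at most a fixed factor. Consider trajectories starting where $\langle\eta\rangle\simeq R$, and substitute $\eta=R\eta'$. They then stay in a fixed compact set, and along them every derivative of the rescaled field is bounded independently of $R$. The same follows for the derivatives of the rescaled flow. Hence composition with $\chi_t$ is uniformly bounded on each $S^m(T^*Y)$.

The transport problem $\partial_tv-H_qv-i\rho v=f$, $v(0)=0$, has the solution
$$v(t)=\int_0^t\exp\Big(i\int_0^{t-s}\rho\circ\chi_{s'}\,ds'\Big)\,f(s)\circ\chi_{t-s}\,ds .$$
Thus $v$ is bounded in $C^1([0,1];S^m(T^*Y))$ when $f$ is bounded in $C([0,1];S^m(T^*Y))$. Put $\mathcal LP=\partial_tP-i\delta_\Phi P$. By the symbol calculus, $\mathcal L\operatorname{Op}(v)-\operatorname{Op}(f)$ is then bounded in $\Psi^{m-1}$.

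Start with $P_0(t)=I$, so that $\mathcal LP_0$ is bounded in $\Psi^0$. Suppose $\mathcal LP_n$ is bounded in $\Psi^{-n}$. Solve the transport problem with $f$ a principal symbol of $-\mathcal LP_n$, and set $P_{n+1}=P_n+\operatorname{Op}(v)$. For each $n$ this produces $P_n(t)$ bounded in $\Psi^0$, with $P_n(0)=I$ and $\mathcal LP_n$ bounded in $\Psi^{-n}$. For $n\ge1$, $P_n(1)$ has the stated principal symbol. Duhamel's formula gives
$$P_n(1)-e^{iQ_1}e^{-iQ_0}=\int_0^1e^{i(1-s)Q_1}\,\mathcal LP_n(s)\,e^{-i(1-s)Q_0}\,ds .$$
The unitary group $e^{itQ_i}$ commutes with $N_i$, so it is uniformly bounded on each Sobolev space. The right side is therefore uniformly bounded from $H^{-n/2}$ to $H^{n/2}$. For $n$ large, this controls any prescribed $C^k$ norm of its kernel, and hence any prescribed seminorm of $\Psi^0$. ∎

*Proof of Theorem 6.* On $C^\infty(Y)$ define
$$M(\tau)=e^{L_\tau(N_1)}e^{-L_\tau(N_0)}.$$
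Its matrix entries are
$$\langle M(\tau)e_k,\phi_j\rangle=m_c(\tau;\nu_j,\mu_k)\langle e_k,\phi_j\rangle.\tag{5}$$

*Step 1: $M(\tau)$ is bounded in $\Psi^0$.* Fix an integer $n\ge\max(1,|c-1|)$, and put $\Phi=\operatorname{Im}L_\tau$ and $w=\exp(\operatorname{Re}L_\tau/n)$. Then
$$M(\tau)=w(N_1)^n\,e^{i\Phi(N_1)}e^{-i\Phi(N_0)}\,w(N_0)^{-n}.$$
The product of the two exponentials is bounded in $\Psi^0$ by Lemmas 5 and 7.

If $c\ge1$, Lemma 5 shows that $w$ is bounded in $S^1$ and $1/w$ is bounded in $S^0$. In this case we use
$$w(N_1)Pw(N_0)^{-1}=P+(\delta_wP)\,w(N_0)^{-1}.$$
If $c<1$, then $1/w$ is bounded in $S^1$ and $w$ is bounded in $S^0$. In this case we use
$$w(N_1)Pw(N_0)^{-1}=P-w(N_1)\,\delta_{1/w}P.$$
By (4), the map $P\mapsto w(N_1)Pw(N_0)^{-1}$ preserves boundedness in $\Psi^0$, uniformly in $\tau$. Applying it $n$ times proves the claim.

*Step 2: $\tau M'(\tau)$ is bounded in $\Psi^0$.* Put
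$$M_1=\delta_{\partial_\tau L_\tau}M,\qquad M_2=\delta_{\partial_\tau^2L_\tau}M+\delta_{\partial_\tau L_\tau}M_1 .$$
By (4) and Lemma 5, $TM_1=\delta_{G_\tau}M$ and $M_2$ are bounded in $\Psi^0$, and hence as operators on $L^p(Y)$. The matrix entries of $M_1$ and $M_2$ are the first two derivatives of (5). Taylor's formula, tested on finite sums of eigenfunctions, now shows that $M$ is $C^1$ in the operator norm of $L^p(Y)$, with $M'=M_1$.

*Step 3: the multiplier theorem.* Operators in a bounded subset of $\Psi^0$ have uniform $L^2$ bounds and uniform Calderón–Zygmund kernel bounds [St, Chapter VI]. For any finite family $P_l$ of them, $\operatorname{diag}(P_l)$ has the same bounds on $\ell^2$-valued functions. The vector-valued Calderón–Zygmund theorem gives
$$\Big\|\Big(\sum_l|P_lg_l|^2\Big)^{1/2}\Big\|_{L^p(Y)}\le C\Big\|\Big(\sum_l|g_l|^2\Big)^{1/2}\Big\|_{L^p(Y)}.$$
This inequality says that the subset is R-bounded on $L^p(Y)$.

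Weis's theorem [W, Theorem 3.4] states that a $C^1$ operator-valued function $M$ is a Fourier multiplier on $L^p(\mathbb R;L^p(Y))$ if $\{M(\tau),\tau M'(\tau):\tau\ne0\}$ is R-bounded. Steps 1 and 2 verify this hypothesis. By (5), Lemma 4(b) applies with $\mathcal T=M(D)$. ∎

*Proof of Theorem 1.* By Seeley's theorem [Se], $N_{A,a}$ is a classical operator of order one with principal symbol $|\eta|$. Also $\underline{N_{0,0}}=\kappa$. Theorem 6 for the pairs $(N_{A,a},N_{0,0})$ and $(N_{0,0},N_{A,a})$ gives part 2. Taking $\beta=0$ gives sufficiency in part 1.

For necessity, suppose that $\nu_*<\kappa$ and that $W_+$ is bounded on $L^p$ for some $p\ge p^*$. Note that $p^*>2$. By interpolation, the norms of $W_+$ on $L^q$, $2\le q<p^*$, are uniformly bounded.

Let $\phi$ be an eigenfunction of $N_{A,a}$ with eigenvalue $\nu_*$. Choose a spherical harmonic $e$ with $\langle e,\phi\rangle\ne0$, and write $N_{0,0}e=\mu e$, so that $\mu\ge\kappa>\nu_*$. Apply $\mathcal UW_+\mathcal U^{-1}$ to $h\otimes e$ and pair with $\phi\in L^2\subset L^{q'}$. By (F2), the symbols $m_c(\cdot\,;\nu_*,\mu)$ with $c=d/q-\kappa$ have uniformly bounded multiplier norms on $L^q(\mathbb R)$.

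A multiplier norm dominates the supremum norm, so $m_c(0;\nu_*,\mu)$ stays bounded as $c\downarrow-\nu_*$. But its factor $\Gamma(\frac{\nu_*+c}2)$ tends to infinity, while the other three Gamma factors have finite nonzero limits. This is a contradiction. The statement for $W_+^*$ follows by duality. ∎

The necessity argument used no smoothness, so it also applies to Theorem 2.

## 4. Rough coefficients

We need a quantitative Hilbert space form of the Mikhlin–Hörmander theorem.

**Lemma 8.** Let $\mathfrak H$ be a Hilbert space, and let $E$ be a $C^1$ function on $\mathbb R$ with values in the bounded operators on $\mathfrak H$. Suppose $\|E(\tau)\|\le C_0$ and $\|\tau E'(\tau)\|\le C_1$, where $C_0\le C_1$. For $\frac12<s\le1$ and $1<p<\infty$, the norm of $E(D)$ on $L^p(\mathbb R;\mathfrak H)$ is $\lesssim_{p,s}C_0^{1-s}C_1^s$.

*Proof.* Put $C_s=C_0^{1-s}C_1^s$. Decompose $E$ by a smooth dyadic partition of unity, and let $k_l$ be the kernel of the piece with $|\tau|\simeq2^l$. For a unit vector $\xi$,
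$$\int(1+2^l|u|)^{2s}\|k_l(u)\xi\|^2du\lesssim2^lC_s^2 .$$
This follows from Plancherel's theorem for $s=0,1$, and from Hölder's inequality in between. For $0<\epsilon<s-\frac12$, the Cauchy–Schwarz inequality gives $\int(1+2^l|u|)^\epsilon\|k_l(u)\xi\|du\lesssim C_s$. The same bound holds for $2^{-l}k_l'$. Hence
$$\sum_l\int_{|u|>2|v|}\|(k_l(u-v)-k_l(u))\xi\|\,du\lesssim C_s\sum_l\min\big(2^l|v|,(2^l|v|)^{-\epsilon}\big)\lesssim C_s .$$
This is the kernel condition needed in the Calderón–Zygmund argument, where $\xi$ is the direction of a value of the bad function. The $L^2$ norm is at most $C_0\le C_s$. We obtain the bound for $1<p\le2$, first for finite sums of pieces and then in the limit. The hypotheses are invariant under adjoints, so duality gives $p>2$. ∎

**Proposition 9.** Let $N_0,N_1$ be angular operators whose domain is the Sobolev space $H^1(Y)$. Let $\beta=0$ and $1<p<\infty$. Assume (2) and $\sigma:=(d-1)|\frac1p-\frac12|<1$. Put
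$$V_{jk}=(\nu_j^2-\mu_k^2)\langle e_k,\phi_j\rangle.$$
Then $W(N_1,N_0)$ is bounded on $L^p(X)$ in each of the following cases.

(a) The matrix $(V_{jk})$ is bounded on $\ell^2$.

(b) $d=2$, $\sup|V_{jk}|<\infty$, and the number of $\nu_j$ and $\mu_k$ in a unit interval is uniformly bounded.

*Proof.* Let $q=\max(p,p')$. The Gagliardo–Nirenberg inequality
$$\|g\|_q\lesssim\|g\|_2^{1-\sigma}\|g\|_{H^1}^\sigma\tag{6}$$
gives the density hypothesis of Lemma 4. Conditions (a) and (b) survive the replacement of $N_i$ by $\max(N_i,\Lambda)$, so we assume $N_i\ge\Lambda$.

For $J,K\in\{\Lambda,2\Lambda,4\Lambda,\dots\}$ let $\Pi^i_J=\mathbf 1_{[J,2J)}(N_i)$. Define the finite rank operators
$$M_{JK}(\tau)=e^{L_\tau(N_1)}\Pi^1_J\Pi^0_Ke^{-L_\tau(N_0)},\qquad E_{JK}=M_{JK}-\Pi^1_J\Pi^0_K .$$
It suffices to show that $\sum E_{JK}(D)$ converges in operator norm on $L^p(\mathbb R\times Y)$. Indeed, $\mathcal T=I+\sum E_{JK}(D)$ then satisfies (3).

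Put $Z=\max(J,K)$ and $z=\min(J,K)$. Put $\Theta=J$ if $p\ge2$, and $\Theta=K$ if $p<2$. By (6), $\|\Pi_J^1\|_{L^2\to L^q}\lesssim J^\sigma$ and $\|\Pi_K^0\|_{L^{q'}\to L^2}\lesssim K^\sigma$. Since $Y$ has finite volume,
$$\|E_{JK}(D)\|_{L^p(\mathbb R\times Y)}\lesssim\Theta^\sigma\|E_{JK}(D)\|_{L^p(\mathbb R;L^2(Y))},\tag{7}$$
where both sides are operator norms. Unmarked norms below are operator norms on $L^2(Y)$. Let $v$ be the norm of the $(J,K)$ block of $(V_{jk})$. Then $v\lesssim1$ in case (a). In case (b), the Hilbert–Schmidt bound gives $v\lesssim(zZ)^{1/2}$.

We use a standard observation on Schur multipliers. Suppose a smooth function $\Xi$ on $[J,2J]\times[K,2K]$ satisfies $J^lK^n|\partial_\nu^l\partial_\mu^n\Xi|\le C$ for $l+n\le2$. Then multiplying the entries of a block by $\Xi(\nu_j,\mu_k)$ increases its norm by a factor $\lesssim C$. To see this, rescale $\Xi$, extend it periodically, and expand it in an absolutely convergent double Fourier series. Each exponential acts by unitary diagonal matrices on the left and right.

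*Near blocks: $Z\le2z$.* For $F$ bounded in $S^1$, apply the observation to
$$\Xi=\frac{F(\nu)-F(\mu)}{\nu^2-\mu^2}=\frac1{\nu+\mu}\int_0^1F'(\mu+t(\nu-\mu))\,dt .$$
It shows that $R_F=F(N_1)\Pi^1_J\Pi^0_K-\Pi^1_J\Pi^0_KF(N_0)$ has norm $\lesssim v/Z$. Moreover,
$$E_{JK}=\int_0^1e^{tL_\tau(N_1)}R_{L_\tau}e^{-tL_\tau(N_0)}dt,\qquad TE_{JK}'=e^{L_\tau(N_1)}R_{G_\tau}e^{-L_\tau(N_0)}.$$
By Lemma 5 and $J\simeq K$, the norms of the two outer factors on these blocks have bounded product. Hence
$$\|E_{JK}\|+T\|E'_{JK}\|\lesssim v/Z.\tag{8}$$

On these blocks we also have $|m_c(\tau;\nu,\mu)-1|\lesssim\min(1,|\nu-\mu|)$. In case (b), the entries of $E_{JK}$ are therefore $O\big(Z^{-1}(1+|\nu_j-\mu_k|)^{-1}\big)$. Schur's test gives
$$\|E_{JK}\|\lesssim Z^{-1}\log Z\qquad\text{in case (b)}.\tag{9}$$

*Far blocks: $Z\ge4z$.* The choice $\Xi=(\nu^2-\mu^2)^{-1}$ gives $\|\Pi_J^1\Pi_K^0\|\lesssim vZ^{-2}$. Put
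$$\omega=\Big(\frac{T+J}{T+K}\Big)^{c-1},\qquad R=\frac{T+2Z}{T+z}.$$
By Lemma 5, $\|M_{JK}\|\lesssim\omega vZ^{-2}$, and $|G_\tau-G_\tau(z)|\lesssim T\log R$ on $[z,2Z]$. The expression
$$TE_{JK}'=G_\tau(N_1)M_{JK}-M_{JK}G_\tau(N_0)$$
is unchanged when a constant is subtracted from $G_\tau$. Therefore
$$\|E_{JK}\|\lesssim(1+\omega)vZ^{-2},\qquad T\|E_{JK}'\|\lesssim\omega\,(T\log R)\,vZ^{-2}.$$

Since $c-1=d(\frac1p-\frac12)$, we have $\omega\le1$ when $\Theta=Z$, and $\omega\le R^{|c-1|}$ when $\Theta=z$. Set $\vartheta=\sigma$ in case (a) and $\vartheta=0$ in case (b). In both cases $|c-1|=\sigma+|\frac1p-\frac12|<1+\vartheta$. Hence $R^{|c-1|}\log R\lesssim(R-1)R^\vartheta$. Using $\log R\le R-1$, $T(R-1)\le2Z$ and $R\le2Z/z$, we obtain
$$\|E_{JK}\|\lesssim(Z/\Theta)^{1+\vartheta}vZ^{-2},\qquad T\|E'_{JK}\|\lesssim(Z/\Theta)^\vartheta vZ^{-1}.\tag{10}$$

*Summation.* In case (a), all the bounds in (8) and (10) are $\lesssim(Z/\Theta)^\sigma Z^{-1}$. By Lemma 8, the right side of (7) is $\lesssim Z^{\sigma-1}$.

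In case (b) we have $\sigma<\frac12$, so we can fix $s$ with $\frac12<s<1-\sigma$. Up to a constant factor, Lemma 8 applies with
$$(C_0,C_1)=\begin{cases}(Z^{-1}\log Z,\ 1)&\text{on near blocks},\\ \big((zZ)^{-1/2},\ (z/Z)^{1/2}\big)&\text{on far blocks}.\end{cases}$$
For both kinds of block, $C_0^{1-s}C_1^s\lesssim Z^{s-1}\log Z$. The right side of (7) is thus $\lesssim Z^{\sigma+s-1}\log Z$.

There are $O(\log Z)$ pairs $(J,K)$ with a given dyadic maximum $Z$. The series therefore converges in both cases. ∎

*Proof of Theorem 2.* Existence and unitarity follow from (1), and necessity was proved in Section 3. By duality, it remains to bound $W_+$ for $p<p^*$.

**Case 2.** Write $W_+=W(N_{A,a},N_{A,0})\,W(N_{A,0},N_{0,0})$. Since $\underline{N_{A,0}}\ge\kappa$, condition (2) holds for both factors. The second factor is bounded by Theorem 6. For the first, $V_{jk}=\langle ae_k,\phi_j\rangle$, so Proposition 9(a) applies.

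**Case 1, with $b=\alpha$ constant.** Take $N_0=N_{\alpha,0}$, with $e_k=(2\pi)^{-1/2}e^{ik\theta}$ and $\mu_k=|k+\alpha|$. Put $\|f\|_{\mathbb A}=\sum_k|\langle f,e_k\rangle|$. Since $a$ has bounded Fourier coefficients,
$$|a(f_1\overline{f_2})|\le C\|f_1\|_{\mathbb A}\|f_2\|_{\mathbb A}.$$
Also $\|f\|_{\mathbb A}\le\epsilon\|f\|_{H^1}+C_\epsilon\|f\|_2$ for every $\epsilon>0$. Hence the form $\|(-i\partial_\theta+\alpha)f\|_2^2+a(|f|^2)$, which defines $B$, is closed on $H^1(\mathbb T)$. In particular $N_1=B^{1/2}$ has domain $H^1$.

Testing the eigenvalue equation against $e_k$ gives $V_{jk}=a(e_k\overline{\phi_j})$. Thus $|V_{jk}|\le C\|\phi_j\|_{\mathbb A}<\infty$. For $\nu_j\ge2$ it follows that
$$\sum_{k:\,|\mu_k-\nu_j|>1}|\langle e_k,\phi_j\rangle|\le\sum_{k:\,|\mu_k-\nu_j|>1}\frac{C\|\phi_j\|_{\mathbb A}}{|\nu_j^2-\mu_k^2|}\lesssim\frac{\log\nu_j}{\nu_j}\|\phi_j\|_{\mathbb A}.\tag{11}$$
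At most six indices $k$ are omitted from this sum, and each contributes at most $1$ to $\|\phi_j\|_{\mathbb A}$. Absorbing the right side for large $\nu_j$ gives $\sup_j\|\phi_j\|_{\mathbb A}<\infty$. Hence $\sup|V_{jk}|<\infty$.

By (11), for large $\nu_j$ we also have $\sum_{|\mu_k-\nu_j|\le1}|\langle e_k,\phi_j\rangle|^2\ge\frac12$. Sum this over the $\nu_j$ in a unit interval. Only boundedly many $k$ occur, so Bessel's inequality bounds the number of these $\nu_j$.

Proposition 9(b) now bounds $W(N_{\alpha,a},N_{\alpha,0})$, and Theorem 6 bounds $W(N_{\alpha,0},N_{0,0})$. Both bounds hold for all $1<p<\infty$, because $c=2/p\in(0,2)$.

**Case 1, with $b\in L^1$.** The function $g(\theta)=\exp\big(i\int_0^\theta(\alpha-b)\big)$ is periodic, unimodular and absolutely continuous. It satisfies $(-i\partial_\theta+b)(gf)=g(-i\partial_\theta+\alpha)f$. The natural form domain of $B$ is therefore $gH^1(\mathbb T)$, and $N_{A,a}=gN_{\alpha,a}\bar g$.

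For $N_0=N_{0,0}$, the operator $e^{-i\pi N_0/2}\mathcal K_0$ is the unitary Fourier transform $\mathcal F$ of $\mathbb R^2$. So (1) gives the gauge formula of [DGZ]:
$$W_+=g\,W(N_{\alpha,a},N_{0,0})\,\mathcal F^{-1}\bar g\mathcal F.\tag{12}$$
For $0\le\theta<2\pi$,
$$\bar g(\theta)=1+\int_0^{2\pi}\bar g'(s)\mathbf 1_{[s,2\pi)}(\theta)\,ds .$$
Every sector is an intersection of two half planes or the complement of one. Its indicator is therefore an $L^p$ multiplier, with norm bounded independently of the sector. Since $g'\in L^1$, the last factor in (12) is bounded on $L^p$. ∎

## 5. Failure at the endpoints

We prove Theorem 3. Let $W=W(N_1,N_0)$, where $(N_1,N_0)$ is $(N_{A,a},N_{0,0})$ or the reversed pair. Put
$$S=e^{i\pi N_1}e^{-i\pi N_0}.$$
An $L^\infty\to\mathrm{BMO}$ bound for $W^*$ implies an $H^1_{\rm at}\to L^1$ bound for $W$ on finite sums of bounded atoms. These are the only Hardy space test functions used below. We may therefore assume that $W$, and hence $W-I$, satisfies the weak type bound or this Hardy space bound.

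**Step 1: $S$ is bounded on $L^1(S^{d-1})$.** Take $c=1$, so that $\mathcal U$ is unitary on $L^2$. Then $\mathcal UW\mathcal U^{-1}=M(D)$, where $M(\tau)=U(\tau,N_1)U(\tau,N_0)^{-1}$ is unitary. In this case
$$\partial_\lambda\log U=\frac{i\pi}2+i\operatorname{Im}\psi(\zeta_+).$$
This tends to $0$ as $\tau\to+\infty$ and to $i\pi$ as $\tau\to-\infty$, locally uniformly in $\lambda\ge0$. Hence the matrix entries of $M(\tau)$ converge to those of $I$ and $S$, respectively. All these operators are unitary, so the convergence is strong.

For $h\in C_c^\infty(\mathbb R)$ and $g\in C^\infty(S^{d-1})$, put
$$f_\epsilon(ry)=r^{-d}h(\epsilon^{-1}\log r)g(y),\qquad F_\epsilon(v,y)=\big((W-I)f_\epsilon\big)(e^{\epsilon v}y).$$
Then $\|f_\epsilon\|_1=\epsilon\|h\|_1\|g\|_1$, and the volume element is $\epsilon e^{d\epsilon v}dv\,dy$. Define $h_-$ by $\widehat{h_-}=\mathbf 1_{\tau<0}\widehat h$. By Plancherel's theorem and dominated convergence,
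$$e^{d\epsilon v/2}F_\epsilon=\big(M(D_v/\epsilon)-I\big)\big(e^{-d\epsilon v/2}h\otimes g\big)\longrightarrow h_-\otimes(S-I)g$$
in $L^2$ as $\epsilon\to0$. Along a subsequence, $F_\epsilon$ converges almost everywhere to the same limit.

In the weak type case, fix $h$ with $\int h=1$. Divide the weak type inequality by $\epsilon$ and apply Fatou's lemma. This gives
$$\lambda\,\big|\{(v,y):|h_-(v)|\,|(S-I)g(y)|>\lambda\}\big|\le C\|g\|_1\qquad(\lambda>0).$$
Integration by parts shows that $|h_-(v)|\sim(2\pi|v|)^{-1}$ at infinity. Hence $\lambda|\{v:t|h_-(v)|>\lambda\}|\to t/\pi$ as $\lambda\to0$, for each $t\geq0$. Fatou's lemma in $y$ now gives $\|(S-I)g\|_1\le C\|g\|_1$.

In the Hardy space case, fix a real $h\ne0$ with $\int h=0$. Partition the sphere into sets $Q$ of diameter $\lesssim\epsilon$ and measure $\simeq\epsilon^{d-1}$. Each $f_\epsilon\mathbf 1_Q(y)$ has mean zero, is supported in a ball of radius $O(\epsilon)$, and is bounded by $C\sup_Q|g|$. Hence
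$$\limsup_{\epsilon\to0}\epsilon^{-1}\|f_\epsilon\|_{H^1_{\rm at}}\lesssim\limsup_{\epsilon\to0}\sum_Q|Q|\sup_Q|g|=\|g\|_1 .$$
Fatou's lemma gives $\|h_-\|_1\|(S-I)g\|_1\le C\|g\|_1$. Since $h_-\ne0$, the claim follows.

**Step 2: the symbol of $S$.** The operator $N_{A,a}^2-N_{0,0}^2$ has principal symbol $2\langle A,\eta\rangle$. Hence $N_1-N_0$ has principal symbol $\pm\langle A,\eta\rangle/|\eta|$, with the sign fixed by the order of the pair. Adding $\Lambda$ to both $N_i$ does not change $S$. Lemma 7 with $\Phi(\lambda)=\pi\lambda$ shows that $S\in\Psi^0$, with principal symbol
$$s(y,\eta)=\exp\Big(\pm i\int_{\gamma_{y,\eta}}A\Big).$$
Here $\gamma_{y,\eta}$ is the half great circle from $y$ to $-y$ with initial direction $\eta$. Compare Yafaev's description of magnetic scattering matrices by circulations [Y].

Work in a chart centred at $y$, and apply $S$ to $\varphi(\cdot/\epsilon)$, where $\varphi\in C_c^\infty(\mathbb R^{d-1})$ and $\int\varphi=1$. After rescaling, the result converges in distributions to the function with Fourier transform $s(y,\eta)\widehat\varphi(\eta)$. This follows from dominated convergence in the symbol formula. By Step 1, the limit is integrable, so its Fourier transform is continuous at $\eta=0$. Since $s(y,\cdot)$ is homogeneous of degree zero, it is constant. Thus $\exp(i\int_\gamma A)$ takes the same value on all half great circles $\gamma$ from $y$ to $-y$.

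**Step 3: $A$ is a pure gauge.** If $d=2$, comparing the two half circles gives $e^{2\pi i\alpha}=1$.

Let $d\ge3$. On a great two-sphere, write $\mathrm dA=\Omega\,\mathrm{vol}$. By Stokes' theorem, the integral of $\Omega$ over any lune lies in $2\pi\mathbb Z$. By continuity in the opening angle, it is zero. Differentiating in that angle gives
$$\int_0^\pi\Omega(\gamma(t))\sin t\,dt=0\tag{13}$$
for every unit speed great circle $\gamma$.

The continuous solutions of (13) form a closed rotation invariant space. If this space is nonzero, it contains all spherical harmonics of some degree $l$. Choose $n\in\{0,1\}$ with $l-n$ even. The associated Legendre function satisfies $P_l^n(0)\ne0$, so some harmonic of degree $l$ restricts to $e^{int}$ on the equator. But $\int_0^\pi e^{int}\sin t\,dt$ equals $2$ or $i\pi/2$, which contradicts (13). Hence $\Omega=0$. Every tangent two-plane is tangent to a great two-sphere, so $\mathrm dA=0$.

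Finally, consider the Aharonov–Bohm model with $\alpha\in\mathbb Z$. Then $N_{\alpha,0}=gN_{0,0}\bar g$ with $g=e^{-i\alpha\theta}$. As in (12), $W_+=g\,\mathcal F^{-1}\bar g\mathcal F$. This operator is of weak type $(1,1)$ by the Mikhlin–Hörmander theorem. ∎

**Questions not settled here.** We do not determine the minimal smoothness needed for the full range of $p$ when $d\ge4$. We also do not decide whether the weak type $(1,1)$ bound holds for $A=0$ and general smooth $a$.
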